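\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Fq}{\mathbb{F}_{q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ee}{\mathsf{e}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Elementary Divisors of Non-collinearity Graphs]{The Elementary Divisors of the Non-collinearity Graphs of Quadrics and Hermitian Varieties}
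\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05B20, 05E30; Secondary 20C33, 51E20}

\begin{abstract}
Let $q$ be any power of a prime $p\ge5$ and let $3\le N\le p+2$. We find the Smith normal form of the non-collinearity graph of each of the polar spaces $Q^{+}(2N-1,q)$, $Q^{-}(2N-1,q)$ and, for $N\ge4$, $H(N-1,q^2)$. The case $Q^{+}(5,q)$ is the skew lines graph of $\PG(3,q)$.
\end{abstract}

\maketitle

\section{Introduction}
Let $W$ be a vector space of dimension $2N\ge6$ over $\Fq$, where $q=p^t$ and $p$ is prime. Let $Q$ be a nondegenerate quadratic form on $W$, with polar form $\langle\cdot\,,\cdot\rangle$. The set $X$ of singular points is a hyperbolic quadric $Q^{+}(2N-1,q)$ or an elliptic quadric $Q^{-}(2N-1,q)$, and we put $\varepsilon=1$ or $\varepsilon=-1$ accordingly. Let $A$ be the zero-one matrix, with rows and columns indexed by $X$, which has a one wherever the two points are not orthogonal. We use the same notation when $X$ is the Hermitian variety $H(N-1,q^2)$, with $N\ge4$ and $\varepsilon=(-1)^N$. Our subject is the Smith normal form of $A$ over the integers.

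For $Q^{+}(5,q)$ the Klein correspondence makes $A$ the incidence matrix of skew lines in $\PG(3,q)$. Its Smith normal form was found by Brouwer, Ducey and Sin~\cite{bds}, and Ducey and Sin~\cite{ds} went on to treat skew lines in $\PG(n,q)$. Both proofs reduce to the incidence of points and subspaces of a projective space~\cite{bs,csx}. No such reduction is at hand for the other quadrics.

For these, and for Hermitian varieties, the problem of finding the $p$-rank of $A$ arose in~\cite{bm,moor} and was solved by Arslan and Sin~\cite{as}. Pantangi and Sin~\cite{ps} found the Smith groups of the complementary graphs. Those groups have cyclic $p$-part, whereas the Smith group of $A$ is a $p$-group. As far as we know, the only further information about $A$ is a set of relations among the multiplicities which comes from strong regularity (Theorem~\ref{thm:A}). For a quadric these results leave $(N-2)t-1$ independent multiplicities undetermined.

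We determine all of the multiplicities, for every $t$, when $p\ge5$ and $N\le p+2$. Our formula is false for $N=p+3$. We do not treat larger $N$, quadrics in even projective dimension, or the primes $2$ and $3$. For these two primes the Klein quadric is covered by~\cite{bds}.

\section{The Main Results}
Put $\kappa=(N-2)t$ for a quadric and $\kappa=(N-3)t$ for a Hermitian variety. The number $|X|$ is $(q^N-\varepsilon)(q^{N-1}+\varepsilon)$ divided by $q-1$ or by $q^2-1$, respectively. The graph is strongly regular (see~\cite[\S2]{ps}). Its valency $q^Np^{\kappa}$ is a simple eigenvalue of $A$. The other eigenvalues are $r_1=-\varepsilon qp^{\kappa}$ and $r_2=\varepsilon p^{\kappa}$, with multiplicities
\[
n_1=\frac{|X|-1+\varepsilon q^N}{q+1},\qquad n_2=|X|-1-n_1 .
\]
So only powers of $p$ occur as elementary divisors. Write $e_i$ for the multiplicity of $p^i$.

The first theorem is not new. It follows from the argument of~\cite[Theorem 2.1]{bds}, whose general form is in~\cite{bh,survey}.

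\begin{theorem}\label{thm:A}
The following hold for all $p$ and $N$.
\begin{enumerate}
\item $e_i=e_{2\kappa+t-i}$ for $0\le i<\kappa$.
\item $e_i=0$ for $\kappa<i<\kappa+t$ and for $i>2\kappa+t$, except that $e_{\kappa+Nt}=1$.
\item $\sum_{i=0}^{\kappa}e_i=n_2$ and $\sum_{i=\kappa+t}^{2\kappa+t}e_i=n_1$.
\end{enumerate}
\end{theorem}

It remains to find $e_0,\dots,e_{\kappa-1}$. For odd $p$ put
\[
[x]=\sum_{|n|\le (p-1)/2}x^n,\qquad \UU\Bigl(\sum_n a_nz^n\Bigr)=\sum_n a_{pn}z^n .
\]
The Laurent polynomials of degree at most $N-1$ which are symmetric under $z\mapsto z^{-1}$ have the basis
\[
f_0=1,\qquad f_1=z+z^{-1},\qquad f_u=(z-z^{-1})(z^{u-1}-z^{1-u})\quad(2\le u\le N-1).
\]
Define $c_{uv}(y)\in\mathbb{Z}[y,y^{-1}]$ by
\[
\UU\bigl([yz]^N[y^{-1}z]^Nf_u\bigr)=\sum_{v=0}^{N-1}c_{uv}(y)f_v .
\]
For $\vec u=(u_0,\dots,u_{t-1})\in\{0,\dots,N-1\}^t$, with subscripts taken modulo $t$, set
\[
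g(\vec u)=\sum_{i=0}^{t-1}\max\{0,u_i-1\},\qquad c_{\vec u}(y)=\prod_{i=0}^{t-1}c_{u_iu_{i+1}}(y^{p^i}),
\]
and let $\HH(g)$ be the set of tuples with $g(\vec u)=g$. For a quadric, let $d(\vec u)=c_{\vec u}(1)$. For a Hermitian variety, let $d(\vec u)$ be the sum of the coefficients of $y^n$ in $c_{\vec u}(y)$ over all $n\equiv(q+1)(N-u_0)\pmod{2(q+1)}$.

\begin{theorem}\label{thm:B}
Suppose that $p\ge5$ and $N\le p+2$. Then, for $1\le g\le\kappa$,
\[
e_{\kappa-g}=\sum_{\vec u\in\HH(g)}d(\vec u).
\]
\end{theorem}

\begin{remark}
For a quadric with $N=p+3$ the formula would give $e_0=c_{N-1,N-1}(1)^t$, where $c_{N-1,N-1}(1)=\binom{2N+p-2}{2N-1}-\binom{2N+p-4}{2N-1}$. This is the dimension of the Weyl module of highest weight $(p-1)\omega_1$. By~\cite{as} that module is not simple when $N=p+3$, and $e_0$ is the $t$-th power of the dimension of its simple quotient. So the formula fails there.
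\end{remark}

To illustrate the theorems, take a quadric with $N=4$ and $p=5$. Then
\[
\bigl(c_{uv}(1)\bigr)_{0\le u,v\le3}=\begin{pmatrix}
41469&18328&1652&8\\
82016&37117&3928&37\\
-3328&1664&2501&104\\
-5376&2688&4992&293
\end{pmatrix}.
\]
For $t=2$ we have $\kappa=4$, and Theorem~\ref{thm:B} gives
\begin{align*}
e_0&=293^2, & e_2&=2501^2+2(37\cdot2688-8\cdot5376),\\
e_1&=2\cdot104\cdot4992, & e_3&=2(3928\cdot1664-1652\cdot3328).
\end{align*}
Theorem~\ref{thm:A} supplies the rest of Table~\ref{table:25}. For $Q^{-}(7,25)$ the only change is $e_6=196896$.

\begin{table}[ht]
\caption{The elementary divisors of $A$ for $Q^{+}(7,25)$.}\label{table:25}
\small
\begin{tabular}{lrrrrrrr}
\hline
\rule{0pt}{11pt}Divisors & $1,\,5^{10}$ & $5,\,5^9$ & $5^2,\,5^8$ & $5^3,\,5^7$ & $5^4$ & $5^6$ & $5^{12}$\\
Mult.\ of each & $85849$ & $1038336$ & $6367897$ & $2076672$ & $234963121$ & $228146$ & $1$\\
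\hline
\end{tabular}
\end{table}

\section{Elementary Divisors and Eigenlattices}\label{sec:eigen}
Let $R$ be a discrete valuation ring of characteristic zero and residue characteristic $p$, with field of fractions $K$.

\begin{lemma}\label{lem:glue}
Let $A$ be an endomorphism of a free $R$-module $Y$ of finite rank, with $(A-r_1)(A-r_2)=0$. Let $\pr=(A-r_2)/(r_1-r_2)$ be the projection of $KY$ onto the $r_1$-eigenspace $E$. Suppose that $Y\cap E$ has a basis $v_1,\dots,v_n$ such that the $p^{-g_j}v_j$ form a basis of $\pr(Y)$. Then the elementary divisors of $A$ are the $p^{\kappa+t+g_j}$ for all $j$, the $p^{\kappa-g_j}$ for those $j$ with $g_j>0$, and otherwise $p^{\kappa}$.
\end{lemma}
\begin{proof}
Choose $w_j\in Y$ with $\pr(w_j)=p^{-g_j}v_j$, taking $w_j=v_j$ if $g_j=0$. Then $Y$ is the direct sum of the $Rw_j$ and $Y\cap\ker\pr$. The vectors $v_j-p^{g_j}w_j$ with $g_j>0$ are independent modulo the maximal ideal, so they extend to a basis of $Y\cap\ker\pr$. Hence $Y$ is a direct sum of lines spanned by eigenvectors and of the planes $Rw_j+Rv_j$ with $g_j>0$. On such a plane $Av_j=r_1v_j$ and $Aw_j=r_2w_j+(r_1-r_2)p^{-g_j}v_j$, which gives the divisors $p^{\kappa-g_j}$ and $p^{\kappa+t+g_j}$.
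\end{proof}

From now on $Y$ is the module of functions $X\to R$ with sum zero. Since $|X|$ is prime to $p$, we have an orthogonal, $A$-stable decomposition $R^X=R\mathbf{1}\oplus Y$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Lemma~\ref{lem:glue} with $R=\mathbb{Z}_p$. We have $0\le g_j\le\kappa$, and $R\mathbf 1$ contributes the divisor $p^{\kappa+Nt}$.
\end{proof}

Thus, for $g\ge1$, the number $e_{\kappa-g}$ counts the $j$ with $g_j=g$.

The Hermitian case can be placed inside the orthogonal one. Given a Hermitian form $\phi$ on $W=\mathbb{F}_{q^2}^N$, the quadratic form $Q(x)=\phi(x,x)$ has type $(-1)^N$. The Hermitian points are the orbits of $\mathbb{F}_{q^2}^\times$ on the quadric. If $\phi(x,y)\ne0$, then exactly $q$ of the $q+1$ points in the orbit of $y$ are not orthogonal to $x$. So the matrix of the quadric acts on the $\mathbb{F}_{q^2}^\times$-invariant functions as $q$ times the Hermitian matrix.

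We may therefore suppose that $X$ is a quadric, provided that we compute the $g_j$ equivariantly for the similitudes. This is done in Theorem~\ref{thm:C}. The method is to view $E$ inside the $\SL_2(q)$-fixed vectors of a Weil representation, and to reduce that representation modulo $p$.

Several ingredients come from earlier work. Sums over cyclic tuples go back to Hamada's $p$-rank formula, as interpreted in~\cite{bs}. For $\varepsilon=1$ the module $E$ is the reflection representation studied by Lusztig~\cite{lusztig}. The reductions of unipotent characters are expanded in Weyl characters in~\cite{bfkm}, but we shall need information about lattices as well. Our use of half-spin modules was suggested by the work of Langer and Achinger~\cite{langer,achinger} on Frobenius direct images on quadrics.

\section{Truncated Polynomials and Spinors}
For the rest of the paper, $p\ge5$ and $3\le N\le p+2$. Let $k=\overline{\mathbb{F}}_p$ and $H=\operatorname{Spin}(k\otimes W)$. A superscript $(i)$ denotes the $i$-th Frobenius twist. We write weights of $H$ as $\lambda=(\lambda_1,\dots,\lambda_N)$, set $|\lambda|=\sum|\lambda_j|$, and write characters in variables $a_1,\dots,a_N$. The half-spin modules $S^{\pm}$ have highest weights $\omega_\pm=(\frac12,\dots,\frac12,\pm\frac12)$. Put $S=S^+\oplus S^-$ and, for $s=\pm1$,
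\[
\Delta_s=\ch S^+-s\ch S^-=\prod_{j=1}^N(a_j^{1/2}-sa_j^{-1/2}).
\]

Let $V$ be the natural module for $\SL_2(k)$, and $T(m)$ the indecomposable tilting module of highest weight $m$. We use these facts from~\cite{donkin} and~\cite[II.E]{jantzen}.
\begin{itemize}
\item $T(m)$ is simple for $m\le p-1$. For $m\ge p-1$ it is a summand of $T(p-1)\otimes T(m-p+1)$.
\item For $0\le a\le p-2$, the module $T(2p-2-a)$ has socle $T(a)$ and two Weyl factors, of highest weights $2p-2-a$ and $a$.
\item $T(2p-2-a+pb)=T(2p-2-a)\otimes T(b)^{(1)}$ for $0\le a\le p-1$ and $b\ge0$.
\end{itemize}

Choose coordinates $x_{\pm1},\dots,x_{\pm N}$ over $k$ with $Q=\sum_{j>0}x_jx_{-j}$. Let $B=\bigoplus_dB_d$ be the polynomial ring in these variables modulo their $p$-th powers. The operators $x_j$ and $\partial_j=\partial/\partial x_j$ span a space $\WW\cong V\otimes W$, which is symplectic under the commutator. The algebra $\End(B)$ is generated by $\WW$, subject to the commutator relations and $w^p=0$ for $w\in\WW$. So $\Sp(\WW)$ acts projectively on $B$, and hence linearly, since it is simply connected. This gives commuting actions of $\SL_2(k)$ and $H$.

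The $\SL_2$-weight of $B_d$ is $d-N(p-1)$, and the raising operator of $\mathfrak{sl}_2$ is multiplication by $Q$. The root vectors of $H$ act as $X_{ij}=x_i\partial_j-x_{-j}\partial_{-i}$.

Let $\WW'\cong V^{\oplus N}$ be spanned by the commuting operators $x_j,\partial_{-j}$ with $j>0$. Applying them to $\prod_{j>0}x_{-j}^{p-1}$ identifies $B$ with $\Sym(\WW')$ modulo $p$-th powers. As an $\SL_2$-module, $B$ is therefore a tensor power of a sum of modules $T(a)$ with $a\le p-1$, so it is tilting.

For $0\le m\le N(p-1)$ let $D(m)$ be the image of the natural map from the $\SL_2$-maximal vectors of weight $m$ in $B$ to the coinvariants of the opposite unipotent subgroup. This $H$-module is the multiplicity space of $T(m)$, so
\begin{equation}\label{eq:theta}
\theta(z):=\prod_{j=1}^N[a_jz][a_j^{-1}z]=\sum_m\ch T(m)(z)\,\ch D(m).
\end{equation}
The anti-automorphism $w\mapsto\sqrt{-1}\,w$ of $\End(B)$ shows that $B$ is self-dual, and hence so is $D(m)$. Also $D(m)$ is a subquotient of $B_{N(p-1)-m}$. Therefore
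\begin{equation}\label{eq:norm}
|\nu|\le N(p-\tfrac12)-m\quad\text{for every weight $\nu$ of $D(m)\otimes S$.}
\end{equation}

We say that a restricted simple $H$-module has \emph{tensor type} if it is a composition factor of $B$ for the Lie algebra of $H$. It has \emph{spin type} if the same holds with $B\otimes S$ in place of $B$. For $0\le a\le p-2$ let $Z_a$ be the simple module of highest weight $(\frac{p-2}2,\dots,\frac{p-2}2,\frac{p-2}2-a)$.

\begin{lemma}\label{lem:D}
\leavevmode
\begin{enumerate}
\item No module has both tensor type and spin type.
\item If $m\le p-2$, then $D(m)$ has exactly two composition factors, namely $Z_m\otimes(S^+)^{(1)}$ and $Z_{p-2-m}\otimes(S^-)^{(1)}$.
\item If $m\ge p-1$, then $D(m)$ is simple and restricted. Its highest weight is $\lambda(m)=(p-1,\dots,p-1,a,0,\dots,0)$, where $|\lambda(m)|=N(p-1)-m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $0<i<j$ consider the subalgebra $\mathfrak{so}_4=\mathfrak{sl}_2\times\mathfrak{sl}_2$ acting on $x_{\pm i},x_{\pm j}$. Normalize its two Casimir elements so that they act on a maximal vector of weight $\lambda$ by $(\lambda_i\pm\lambda_j+1)^2$. They agree on $B$, being the left and right Casimir operators on polynomials in a $2\times2$ matrix. So the highest weight of any composition factor of $B$, for $H$ or its Lie algebra, satisfies
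\begin{equation}\label{eq:joseph}
(\lambda_i+1)\lambda_j\equiv0\pmod p\qquad(i<j).
\end{equation}
As $N\ge3$, there is then a pair $i<j$ for which both Casimir values are $0$ or both are $1$.

The restriction of $S$ to $\mathfrak{so}_4$ is a sum of natural modules for the two factors. So on $B\otimes S$ the pairs of Casimir values have the form $\{\mu^2,(\mu\pm1)^2\}$. If the two are equal, their value is $1/4$, which is neither $0$ nor $1$ because $p\ge5$.

(2) Suppose that $z^p=s=\pm1$ and $z\ne s$. Then
\begin{equation}\label{eq:rho}
\theta(z)=\rho(z)\Delta_s^{(1)},\qquad\rho(z)=\prod_j\frac{a_j^{p/2}-sa_j^{-p/2}}{a_j+a_j^{-1}-z-z^{-1}} .
\end{equation}
Here $\rho(z)$ is a Laurent polynomial with exponents at most $(p-2)/2$ in absolute value, so it is a linear combination of restricted simple characters.

At these $z$ the terms of~\eqref{eq:theta} with $m\ge p-1$ vanish. They give $p-1$ distinct values of $z+z^{-1}$, so we can solve for the $\ch D(m)$ with $m\le p-2$. It follows that no composition factor of these modules is restricted. Hence the highest weight $\lambda$ of such a factor has $0<|\lambda_N|\le p-1$, and~\eqref{eq:joseph} gives $\lambda_1=\dots=\lambda_{N-1}=p-1$.

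For such a weight $\lambda$, the weight space $B_\lambda$ is the $\SL_2$-module $T(p-1-|\lambda_N|)$. So $D(m)$ has just two weights of this form, each of multiplicity one. They are incomparable, and (2) follows.

(3) The Koszul resolution of $B$ has terms $\Sym(\WW')\otimes(\bigwedge^i\WW')^{(1)}$. The module $\bigwedge^i\WW'$ is tilting. Since $m\ge p-1$, so is $T(m)\otimes(\bigwedge^i\WW')^{(1)}$. As $\Sym(\WW')$ has a good filtration, all higher Ext groups from $T(m)$ to the terms of the resolution vanish. Therefore every map $T(m)\to B$ lifts to $\Sym(\WW')$, and $D(m)$ is spanned by images of maximal vectors of $\Sym(\WW')$.

By the first fundamental theorem~\cite{dp}, those vectors are polynomials in the $x_j$ and the determinants $x_i\partial_{-j}-x_j\partial_{-i}=X_{i,-j}$, where $i,j>0$. Grade $D(m)$ by the centre of the Levi subgroup $\mathrm{GL}_N$. We have shown that it is generated by its lowest component, which is the image of the truncated polynomials of degree $m$ in $x_1,\dots,x_N$. These form a simple $\mathrm{GL}_N$-module~\cite{doty}.

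So $D(m)$ has a simple head, which occurs only once as a composition factor. The extreme weights of the lowest component are conjugate to $\lambda(m)$, so $\lambda(m)$ is the highest weight of the head. Its last coordinate is $0$, so the head is self-dual. As $D(m)$ is self-dual, it is simple.
\end{proof}

\begin{lemma}\label{lem:spin}
\leavevmode
\begin{enumerate}
\item If $m\ge2p-2$, then every composition factor of $D(m)\otimes S$ is restricted. If also $m\not\equiv-1\pmod p$, its highest weight $\nu$ has $|\nu|\ge N(p-\frac12)-m-1$.
\item The highest weight $\nu$ of a composition factor of $Z_0\otimes S$ or $Z_{p-2}\otimes S$ has $\nu_1+\dots+\nu_{N-1}\ge(N-1)(p-1)/2-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L$ be a simple module with maximal vector $v$ of weight $\lambda$. A maximal vector $w$ of $L\otimes S^\pm$ has a nonzero component $v\otimes s_\delta$, where $s_\delta$ has weight $\delta\in\{\pm\frac12\}^N$. It is determined by $\delta$ up to a scalar, and $\lambda+\delta$ is dominant.

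Suppose that the Casimir element of $H$ takes distinct values on the weights $\lambda+\delta$ that occur. Then each of its generalized eigenspaces in $L\otimes S^\pm$ has only one maximal vector, up to a scalar. It is also contravariantly self-dual, so it is simple. We shall apply this after restricting the possibilities for $\delta$.

Let $P$ be a polynomial in the positive root vectors and $P'$ its antipode. Then $(P\otimes1)w=(1\otimes P')w$. Hence
\begin{equation}\label{eq:test}
(PL)_\lambda=0\quad\Longrightarrow\quad P's_\delta=0.
\end{equation}
On $S$ we have $X_{ij}=\gamma_i\gamma_{-j}$, where the $\gamma_i$ are Clifford generators. With the convention $\delta_{-i}=-\delta_i$, we have $\gamma_is_\delta\neq0$ exactly when $\delta_i=-\frac12$.

(1) First let $m\not\equiv-1$. We may assume $\lambda=\lambda(m)\ne0$. Its last nonzero coordinate $a$ is in a position $j\le N-2$. Choose $l=\pm(N-1)$ and $l'=\pm N$ with $\delta_l=\delta_{l'}=\frac12$. For $0<i<j$ put
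\[
P_1=X_{il}X_{jl'}-X_{il'}X_{jl},\qquad P_2=aX_{il}-X_{jl}X_{ij}.
\]
Let $x^\lambda=x_1^{\lambda_1}\cdots x_N^{\lambda_N}$. The only monomials of degree $|\lambda|$ that $P_1$ and $P_2$ can send to weight $\lambda$ are $x^\lambda x_lx_{l'}/(x_ix_j)$ and $x^\lambda x_l/x_i$, respectively. Both are sent to zero, so~\eqref{eq:test} applies to $L=D(m)$.

Suppose $\delta_i=-\frac12$. If $\delta_j=-\frac12$, then $P_1's_\delta=2\gamma_i\gamma_{-l}\gamma_j\gamma_{-l'}s_\delta\ne0$. If $\delta_j=\frac12$, then $P_2's_\delta=-aX_{il}s_\delta\ne0$. Hence $\delta_i=\frac12$ for $i<j$. Dominance gives the same for $j<i<N$.

So each of $S^\pm$ allows at most two $\delta$, distinguished by $\delta_j$. Their Casimir values differ by $2(a+N-j)\equiv-2(m+1)\not\equiv0$. Thus the composition factors have highest weights among these $\lambda+\delta$, which have the stated properties.

Now suppose that a non-restricted simple module $L$ occurs in $D(m)\otimes S$ for some $m\ge2p-2$. Take $m$ maximal. By the above, $m\equiv-1$. Put $d=N(p-1)-m$. Since $m\not\equiv0$, multiplication by $Q$ is injective on the $\SL_2$-lowest weight vectors in $B_d$. So $L$ occurs in the image of $Q\colon B_d\otimes S\to B_{d+2}\otimes S$. But $Q$ is the square of the $H$-map $\sum_j x_j\otimes\gamma_{-j}$, so $L$ occurs in $B_{d+1}\otimes S$. By maximality it occurs in $D(m-1)\otimes S$, contrary to the first case.

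(2) By symmetry we may take $L=Z_0$. For distinct positive $i,j,l,l'$, the operator
\[
X_{i,-j}X_{l,-l'}-X_{i,-l}X_{j,-l'}+X_{i,-l'}X_{j,-l}
\]
vanishes on $B$ by the Pl\"ucker relation, and hence on $Z_0$. On $S$ it is $3\gamma_i\gamma_j\gamma_l\gamma_{l'}$. By~\eqref{eq:test} and dominance, the negative coordinates of $\delta$ are the last $n$, for some $n\le3$. The Casimir values differ by $2(p-1)$ for $n=0,2$ and by $2(p+1)$ for $n=1,3$. Again the composition factors have highest weights among the $\lambda+\delta$.
\end{proof}

\section{Profiles and the Weil Lattice}
Let $F$ be the Frobenius map of $H$ given by the $\Fq$-structure, and let
\[
\Gamma=\{h\in H\mid h^{-1}F(h)\text{ is central}\}.
\]
Let $\eta(h)=\pm1$ be the scalar by which $h^{-1}F(h)$ acts on $k\otimes W$. If $c^{q-1}=\eta(h)$, then $ch$ is a similitude of $W$. So $\Gamma$ acts on $X$ and commutes with $A$. The group $\Gamma_1=\ker\eta$ acts on $W$ by isometries.

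By Steinberg's theorems, the simple $kH^F$-modules are the products $\bigotimes_{i=0}^{t-1}L_i^{(i)}$ of restricted simple $H$-modules. They extend to $\Gamma$, and $\Gamma/H^F$ is abelian of order $4$. So every simple module $L$ for $\Gamma$ or $\Gamma_1$ restricts to one of them. We call the $L_i$ the \emph{digits} of $L$.

Let $\vec u\in\{1,\dots,N-1\}^t$. We say that $L$ has \emph{profile} $\vec u$ if the following hold for each $i$.
\begin{itemize}
\item If $u_i=1$, then $L_i$ has spin type.
\item If $u_i\ge2$, then $L_i$ has tensor type, and $L_{i-1}$ is either a module $D(m)$ with $pu_i-p-1\le m\le pu_i-2$ or a composition factor of $D(pu_i-2)\otimes S$.
\end{itemize}
By~\eqref{eq:norm} and Lemmas~\ref{lem:D} and~\ref{lem:spin}, a simple module has at most one profile.

For $\vec m\in\{0,\dots,N(p-1)\}^t$ put $D(\vec m)=\bigotimes D(m_i)^{(i)}$ and $T(\vec m)=\bigotimes T(m_i)^{(i)}$. We view the first as a $\Gamma_1$-module and the second as a module for $G=\SL_2(q)$.

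\begin{lemma}\label{lem:carry}
Let $L$ be a composition factor of $D(\vec m)$. Then each $L_i$ has tensor type or spin type. Put $S_i=k$ or $S_i=S$ accordingly.
\begin{enumerate}
\item If $S_{i+1}=k$, then $L_i$ is a composition factor of $D(m_i)\otimes S_i$, and $m_i\ge p-1$.
\item If $S_{i+1}=S$, then one of $L_i\otimes(S^\pm)^{(1)}$ is a composition factor of $D(m_i)\otimes S_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
If all $m_i\ge p-1$, then $D(\vec m)$ is simple and the claim is clear. Otherwise choose $j$ with $m_j\le p-2$. A dominant weight with coordinates at most $p-\frac12$ in absolute value is either restricted or of the form $\nu+p\omega_\pm$ with $\nu$ restricted.

Replace $D(m_j)$ by a composition factor $Z_a\otimes(S^\pm)^{(1)}$, and carry $S^\pm$ to position $j+1$. Replace the module now in that position by a composition factor, and carry its twisted half-spin factor, if any, to position $j+2$. Continue cyclically, using $S^{(t)}\cong S$ on $H^F$, and choosing the factors so that $L$ still occurs.

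On returning to position $j$ we have $Z_a$ or $Z_a\otimes S^\pm$. Its weights have coordinates at most $(p-1)/2$ in absolute value, so its composition factors are restricted. We have thus found the digits of $L$. By Lemma~\ref{lem:D}(1), the types of the digits record the carries. Finally, a position with $m_i\le p-2$ always produces a carry.
\end{proof}

For $\vec u\in\{1,\dots,N-1\}^t$ put $b_i=\max\{0,u_i-2\}$, and define $\vec m(\vec u)$ by
\[
m_i=pu_{i+1}-2-b_i\quad\text{if $u_{i+1}\ge2$},\qquad m_i=b_i\quad\text{if $u_{i+1}=1$}.
\]
We use this notation only when $b_i\le p-2$ for all $i$ with $u_{i+1}=1$. The \emph{total weight} of a product of weight vectors in $T(\vec m)$ is the sum of their untwisted weights.

\begin{lemma}\label{lem:fixed}
If $T(\vec m)^G\ne0$, then this space has dimension one, and either all $m_i=N(p-1)$ or $\vec m=\vec m(\vec u)$ for some $\vec u$. In the latter case the fixed vector has a nonzero component of total weight $-(p-1)\sum b_i$, and every composition factor of $D(\vec m)$ has profile $\vec u$.
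\end{lemma}
\begin{proof}
If $m_i\ge p-1$, write $m_i=2p-2-\alpha_i+pb_{i+1}$ with $0\le\alpha_i\le p-1$. Otherwise put $\alpha_i=m_i$ and $b_{i+1}=0$. We have $pb_{i+1}\le(N-2)(p-1)+\alpha_i$. Since $N\le p+2$, this gives $b_{i+1}\le p-1$. It also gives $b_{i+1}\le N-2$, with equality only if $\alpha_i\ge N-2$.

The module $T(\vec m)$ embeds in the tensor product of $\bigotimes T(2p-2-\alpha_i)^{(i)}$ and the simple $G$-module $\bigotimes T(b_i)^{(i)}$. The first of these is the injective hull of $\bigotimes T(\alpha_i)^{(i)}$, with the Steinberg module as an extra summand when all $\alpha_i=0$ \cite[Chapter 10]{humphreys}. So a fixed vector is unique up to a scalar, and it requires that $\alpha_i=b_i$ for all $i$, or that $\alpha_i=0$ and $b_i=p-1$ for all $i$.

The second alternative forces all $m_i=N(p-1)$. So does the first if some $b_i=N-2$. In the remaining case $\vec m=\vec m(\vec u)$, where $u_{i+1}=b_{i+1}+2$ if $m_i\ge p-1$ and $u_{i+1}=1$ otherwise. The fixed vector is then the product of the canonical tensors in the $T(b_i)^{(i)}\otimes T(b_i)^{(i)}$, whose two factors come from positions $i$ and $i-1$. Its extreme component has total weight $\sum(b_i-pb_i)$.

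For the last claim it is enough, by Lemma~\ref{lem:carry}, to show that $S_i=k$ exactly when $u_i\ge2$. This is clear if all $u_i\ge2$. If $u_i=1$, then $m_{i-1}\le p-2$ and so $S_i=S$. Starting from such an index, the claim follows by induction from Lemmas~\ref{lem:D}(3) and~\ref{lem:spin}(1).
\end{proof}

Let $\zeta$ be a primitive $p$-th root of unity. From now on $R$ is obtained from the Witt vectors of $k$ by adjoining $\varpi=\sqrt{\zeta-1}$. We normalize the valuation by $\val(p)=1$, so that $\val(\varpi)=1/(2p-2)$. Put $\psi(a)=\zeta^{\operatorname{Tr}(a)}$ for $a\in\Fq$.

The Weil representation of $\Sp(\Fq^2\otimes W)$ acts on the space $K^W$ of functions on $W$ \cite{gerardin}. The group $\Gamma_1$ acts by substitution and commutes with $G$. The unitriangular subgroup $U$ of $G$ acts by the multipliers $\psi(aQ)$, and the diagonal subgroup by scalar substitutions. A Weyl element acts by $f\mapsto\varepsilon q^{-N}\hat f$, where $\hat f(y)=\sum_xf(x)\psi(\langle x,y\rangle)$.

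Regard functions on $X$ as functions on $W$ supported on the nonzero singular vectors. Summing over scalar multiples gives
\begin{equation}\label{eq:fourier}
\hat f|_X=-qAf\qquad(f\in KY).
\end{equation}
So a function $f\in KY$ fixed by $G$ lies in $E$. Conversely, if $f\in E$ has rational values, then $\varepsilon q^{-N}\hat f$ agrees with $f$ on $X$ and has the same Hermitian norm, so it equals $f$. Let $\delta_0$ be the characteristic function of $0$. It is not fixed by $G$, but $\sum_{a\in\Fq}\psi(aQ)+\varepsilon q^N\delta_0$ is. Therefore
\begin{equation}\label{eq:fixed}
(K^W)^G=E\oplus K,
\end{equation}
where the similitudes act trivially on the second summand.

Next we reduce the Weil representation modulo $\varpi$. Lattices of this kind go back to Ward~\cite{ward}. Choose a basis $\ell_1,\dots,\ell_{2Nt}$ of $\Hom_{\mathbb{F}_p}(W,\mathbb{F}_p)$ and put $\varphi_j=(\zeta^{\ell_j}-1)/\varpi^2$. Then $\varphi_j\equiv\ell_j\pmod\varpi$, so the monomials $\varphi^\alpha$ with $0\le\alpha_j\le p-1$ form a basis of $R^W$. Set
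\[
\OO=\bigoplus_\alpha R\,\varpi^{|\alpha|}\varphi^\alpha,\qquad\mathbf{B}=\bigotimes_{i=0}^{t-1}B^{(i)},\qquad(f,f')=\sum_{x\in W}f(x)f'(x).
\]
Note that $\mathbf B$ is the graded module associated with the filtration of $k^W$ by degree in the $\ell_j$.

\begin{lemma}\label{lem:weil}
The lattice $\OO$ is stable under the Weil representation, and $(\OO,\OO)\subseteq q^NR$. The map $\varpi^{|\alpha|}\varphi^\alpha\mapsto\ell^\alpha$ induces an isomorphism $\OO/\varpi\OO\cong\mathbf B$ of $\Sp(\Fq^2\otimes W)$-modules.
\end{lemma}
\begin{proof}
Put $\xi_j=\varpi\varphi_j$. The relation $(1+\varpi\xi_j)^p=1$ shows that $\OO$ is a ring and that $\OO/\varpi\OO$ is the truncated polynomial ring $\mathbf B$. The sum of $\xi^\alpha$ over $W$ is $\pm\prod_jp\varpi^{-\alpha_j}$, which lies in $q^NR$.

Let $\tau$ belong to the Heisenberg group generated by the translations and the multipliers $\zeta^{\ell}$. Then $(\tau-1)/\varpi$ preserves $\OO$. It induces multiplication by $\ell$ on $\mathbf B$ if $\tau=\zeta^\ell$, and the derivation along $v$ if $\tau$ is translation by $v$. By Nakayama's lemma these operators generate $\End_R(\OO)$. The Weil representation permutes them by conjugation. So each of its elements maps $\OO$ to a multiple of $\OO$, and hence, having finite order, to $\OO$.

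The two actions on $\mathbf B$ induce the same automorphisms of $\End(\mathbf B)$. They coincide because the symplectic group is perfect.
\end{proof}

Let $\ee\in R\Gamma_1$ be a primitive idempotent belonging to a simple module $L$. It commutes with the action of $\SL_2(k)^t$ on $\mathbf B$. So $\ee\mathbf B$ is a tilting module for that group, and~\eqref{eq:theta} gives
\begin{equation}\label{eq:eB}
\ee\mathbf B\cong\bigoplus_{\vec m}T(\vec m)^{\oplus[D(\vec m):L]}.
\end{equation}

\begin{lemma}\label{lem:free}
Let $I$ be a set of positions at which $L$ has digits of tensor type. Then $\ee\OO$ is free over some subgroup $U_0\le U$ of order $p^{|I|}$. If $|I|=1$, any subgroup of order $p$ will do.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:carry}, every $\vec m$ occurring in~\eqref{eq:eB} has $m_{i-1}\ge p-1$ for $i\in I$. So it suffices that $\bigotimes_{i\in I}T(p-1)^{(i-1)}$ be free over $U_0$. This module is the algebra $k[y_i:i\in I]/(y_i^p)$, on which $a\in\Fq\cong U$ acts as multiplication by $\prod\exp(a^{p^{i-1}}y_i)$.

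The functions $a\mapsto a^{p^{i-1}}$ are linearly independent. Choose $|I|$ elements of $\Fq$ on which they remain independent, and let $U_0$ be the group that these generate. Then $kU_0$ maps onto the algebra, and the two have the same dimension.
\end{proof}

\section{The General Result}
Define characters $C_{uv}$ of $H$ by $\UU(f_u\theta)=\sum_vC_{uv}f_v$. Putting every $a_j$ equal to $y$ turns $C_{uv}$ into $c_{uv}(y)$. Let $\overline E$ be a reduction modulo $\varpi$ of the $K\Gamma$-module $E$.

\begin{theorem}\label{thm:C}
\leavevmode
\begin{enumerate}
\item Every composition factor $L$ of $\overline E$ has a profile $\vec u$. If $\ee\in R\Gamma$ is a primitive idempotent belonging to $L$, then
\[
\pr(\ee Y)=p^{-g(\vec u)}(\ee Y\cap E).
\]
\item Let $g\ge1$. The composition factors whose profiles satisfy $g(\vec u)=g$, counted with multiplicity, have total Brauer character
\[
\sum_{\vec u\in\HH(g)}\eta^{N-u_0}\prod_{i=0}^{t-1}C^{(i)}_{u_iu_{i+1}} .
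\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of part (1)]
We may take $\ee$ to be primitive in $R\Gamma_1$ instead, since the module in the statement is then an $A$-stable summand of $\ee Y$.

By~\eqref{eq:fixed} and~\eqref{eq:eB}, the module $L$ occurs in some $D(\vec m)$ with $T(\vec m)^G\ne0$. The trivial module occurs in $D(\vec m)$ only when all $m_i=N(p-1)$. So it occurs at most once in the reduction of $(K^W)^G$, and hence not in $\overline E$. By Lemma~\ref{lem:fixed}, $L$ has a profile $\vec u$, and $\vec m=\vec m(\vec u)$ is the only tuple in~\eqref{eq:eB} that contributes fixed vectors. Put $g=g(\vec u)=\sum(u_i-1)$. We prove the two inclusions in turn.

We claim that if $L$ occurs in $D(\vec m')$, then
\begin{equation}\label{eq:slack}
m_i'\le pu_{i+1}-u_i+(p-2)\qquad\text{for all $i$.}
\end{equation}
Apply Lemma~\ref{lem:carry} to both $\vec m$ and $\vec m'$. There are four cases.
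\begin{itemize}
\item If $u_i,u_{i+1}\ge2$, then $D(m_i')=L_i=D(m_i)$, so $m_i'=pu_{i+1}-u_i$.
\item If $u_i=1$ and $u_{i+1}\ge2$, then $m_i=pu_{i+1}-2$. Lemma~\ref{lem:spin}(1) and~\eqref{eq:norm} give $m_i'\le pu_{i+1}-1$.
\item If $u_i\ge2$ and $u_{i+1}=1$, then $m_i'\le p-2$ and $u_i\le p$.
\item If $u_i=u_{i+1}=1$, then $m_i=0$. By Lemma~\ref{lem:spin}(2), the highest weight $\nu$ of $L_i$ has $|\nu+p\omega_\pm|\ge(N-1)(p-\frac12)-\frac32$. So~\eqref{eq:norm} gives $m_i'\le p+1\le2p-3$.
\end{itemize}

Suppose that $L$ occurs in a component $\bigotimes B_{d_i}^{(i)}$ on which the scalars $\Fq^\times$ act trivially. Then $N(p-1)-d_i=pv_{i+1}-v_i$ for some integers $v_i$, and these numbers are bounded by the entries of some $\vec m'$ as above. By~\eqref{eq:slack},
\[
p(v_{i+1}-u_{i+1})-(v_i-u_i)\le p-2.
\]
Taking $v_{i+1}-u_{i+1}$ maximal, we find that $v_i\le u_i$ for all $i$. Hence
\[
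\sum d_i=(p-1)\sum(N-v_i)\ge d^*,\qquad\text{where }d^*=(p-1)\bigl((N-1)t-g\bigr).
\]

Let $0\ne f\in\ee Y$. The function $\hat f$ is an $R$-combination of additive characters, so it lies in $\bigoplus R\,\varpi^{2|\alpha|}\varphi^\alpha$. Write $\hat f=\varpi^nf'$, where $f'\in R^W$ has nonzero reduction. This reduction has degree at most $n/2$, and it is fixed by $\ee$ and by the scalars. Therefore $n\ge2d^*$. By~\eqref{eq:fourier} we get $Af\in p^{(N-2)t-g}Y$, and so
\[
\pr(\ee Y)\subseteq p^{-g}(\ee Y\cap E).
\]

For the other inclusion put $\beta=\sum b_i$ and $I=\{i\mid u_i\ge2\}$, so that $g=\beta+|I|$. Let $0\ne f\in\ee Y\cap E$, and write $f=c\tilde f$ with $c\in K$ and $\tilde f\in\OO\setminus\varpi\OO$. The image of $\tilde f$ in $\ee\mathbf B$ is fixed by $G$. By Lemma~\ref{lem:fixed} it has a nonzero component of degree $(p-1)(Nt-\beta)$. Since $f\in R^W$, this forces
\[
\val(c)\ge(\beta-Nt)/2.
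\]

Let $\ee^*$ be the image of $\ee$ under $h\mapsto h^{-1}$. It belongs to $L^*$, which also has profile $\vec u$ because $D(\vec m)$ is self-dual. So the same bound holds for $f'=c'\tilde f'\in\ee^*Y\cap E$.

By Lemma~\ref{lem:free}, $\tilde f=\sum_{\sigma\in U_0}\sigma f''$ for some $f''\in\OO$. The elements of $U_0$ are multiplication operators and fix $\tilde f'$. Hence
\[
(f,f')=cc'\,p^{|I|}(f'',\tilde f')\in p^{\beta+|I|}R=p^gR,
\]
by Lemma~\ref{lem:weil}. The pairing of $\ee Y$ with $\ee^*Y$ is perfect and $A$ is symmetric, so $\pr(\ee Y)$ is the lattice dual to $\ee^*Y\cap E$. Therefore $p^{-g}f\in\pr(\ee Y)$.
\end{proof}

For part (2) it is convenient to have a second basis. Replace $f_0,f_1$ by $f_\pm=(2\pm(z+z^{-1}))/4$, and use the subscripts $\pm$ for the corresponding matrix entries. Below, $s$ and $s'$ denote signs, while $u,v\ge2$. Set $\Delta_u=1$ for $u\geq2$.

\begin{lemma}\label{lem:M}
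For all indices $\mu,\nu\in\{+,-,2,\dots,N-1\}$ we have $\Delta_\mu C_{\mu\nu}=M_{\mu\nu}\Delta_\nu^{(1)}$, where:
\begin{enumerate}
\item $M_{uv}=\ch D(pv-u)$, read as $0$ if $pv-u>N(p-1)$;
\item $M_{us}=-2(\ch Z_{u-2}-s\ch Z_{p-u})$, read as $0$ if $u=p+1$;
\item $M_{sv}$ and $M_{ss'}$ are linear combinations of simple characters of spin type.
\end{enumerate}
\end{lemma}
\begin{proof}
For $m=2p-2-a+pb\le N(p-1)$ with $0\le a\le p-1$ and $b\ge0$, we have
\[
(z-z^{-1})\ch T(m)=(z^{p(b+1)}-z^{-p(b+1)})(z^{p-1-a}+z^{a+1-p}),
\]
with the last factor omitted if $a=p-1$. For $m\le p-2$ the left side is $z^{m+1}-z^{-m-1}$. Multiplying by $z^{u-1}-z^{1-u}$ and applying $\UU$, we obtain from~\eqref{eq:theta}
\[
\UU(f_u\theta)=\sum_{v\ge2}\ch D(pv-u)f_v-2\ch D(u-2)+(z+z^{-1})\ch D(p-u).
\]
The last two terms are absent if $u=p+1$. The coefficient of $f_s$ in a polynomial is its value at $z=s$. So (1) and (2) follow from Lemma~\ref{lem:D}.

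The entry $C_{sv}$ is a combination of coefficients of $\theta$ in degrees at least $2p-1$, hence of the $\ch D(m)$ with $m\ge2p-1$. So Lemma~\ref{lem:spin}(1) proves (3) for $M_{sv}$. Finally,
\begin{equation}\label{eq:Css}
C_{ss'}=\frac1p\sum_{z^p=s'}f_s(z)\theta(z).
\end{equation}
For each nonzero term we have
\begin{equation}\label{eq:Mz}
\Delta_s\theta(z)=M_s(z)\Delta_{s'}^{(1)},
\end{equation}
where $M_s(z)=\Delta_s\rho(z)$ if $z\ne\pm1$, and $M_s(z)=\Delta_s^{(1)}/\Delta_s$ if $z=s=s'$. The exponents in $M_s(z)$ are at most $(p-1)/2$ in absolute value, so its simple constituents are restricted. By~\eqref{eq:Mz} they have spin type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
Say that a class function on the semisimple elements of $\Gamma$ has profile $\vec u$ if it is a linear combination of simple Brauer characters with that profile. This property survives multiplication by any function on $\Gamma/H^F$. Call the function \emph{negligible} if it has profile $(1,\dots,1)$. Our task is to split the character $\chi_E$ by profile.

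\emph{Step 1: a trace formula.} Let $h\in\Gamma$ be semisimple, let $\eta=\eta(h)$, and let $G_\eta=\{\sigma\in\SL_2(k)\mid F(\sigma)=\eta\sigma\}$. This is a coset of $G$, and $\sigma\otimes h\in\Sp(\Fq^2\otimes W)$ for $\sigma\in G_\eta$. For diagonal $\sigma$, the element $\sigma\otimes h$ acts as substitution by a similitude times the quadratic character of its determinant. That factor is $\eta^N$. By~\eqref{eq:fixed}, $\eta^N(1+\chi_E(h))$ is the average over $G_\eta$ of the traces of the $\sigma\otimes h$.

Non-semisimple $\sigma$ occur only if $\eta=1$. The trace of $\sigma\otimes h$ is then $\sum_L\operatorname{tr}(\sigma|\ee_L\OO)\chi_L(h)$, summed over the simple $k\Gamma_1$-modules. By Lemma~\ref{lem:free}, the term for $L$ vanishes if $L$ has a digit of tensor type. So these $\sigma$ contribute a negligible function.

If $\sigma$ is semisimple, with eigenvalues lifting to $z^{\pm1}$, then Lemma~\ref{lem:weil} shows that the trace is
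\[
\Theta(z)=\prod_{i=0}^{t-1}\theta^{(i)}(z^{p^i})=\sum_n\Theta_nz^n,
\]
evaluated at $h$. Here the twist acts only on the $a_j$. The eigenvalues satisfy $z^{q-1}=\eta$ or $z^{q+1}=\eta$. Each such $z\neq\pm1$ has weight $1/(2q-2)$ or $1/(2q+2)$, respectively, in the average, and each central element has weight $1/(q^3-q)$. Hence the semisimple $\sigma$ contribute
\[
\frac12\sum_{n\in\mathbb{Z}}\eta^n\bigl(\Theta_{n(q-1)}+\Theta_{n(q+1)}\bigr)-\Omega,
\]
where $\Omega=(\Theta(1)+\Theta(-1))/q$ if $\eta=1$, and $\Omega=0$ otherwise.

The half-sum is the trace of $f\mapsto\UU^t(f\Theta)(\eta z)$ on symmetric Laurent polynomials of degree at most $N$. Degree $N$ contributes $\eta^N$. Factoring the operator into $t$ steps gives
\begin{equation}\label{eq:trace}
\chi_E=\sum_{\vec w\in\{0,\dots,N-1\}^t}\eta^{N-w_0}\prod_{i=0}^{t-1}C^{(i)}_{w_iw_{i+1}}-\Omega+(\text{negligible}).
\end{equation}
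For $\vec u\in\{1,\dots,N-1\}^t$ let $\Xi_{\vec u}$ be the sum of the terms with $\max\{1,w_i\}=u_i$ for all $i$. It can be computed in either of our two bases. It suffices to show that $\Xi_{(1,\dots,1)}-\Omega$ is negligible and that every other $\Xi_{\vec u}$ has profile $\vec u$.

We shall use two consequences of the definition of $\Gamma$. First, $\theta^{(t)}(z)=\theta(\eta z)$ at $h$. Second, on each coset of $H^F$ the character of $L^{(t)}$, for $L$ a simple $H$-module, is a constant times that of $L$ or of its twist by the graph automorphism. That automorphism interchanges $S^\pm$ and preserves each $\ch D(m)$, so it does not affect types or profiles. A central element acts on $S^+$ and $S^-$ by scalars whose ratio is its scalar on $k\otimes W$. So $\Delta^{(t)}_{\eta s}$ is a constant multiple of $\Delta_s$ on each coset.

\emph{Step 2: the profile $(1,\dots,1)$.} Work on one coset of $H^F$. By~\eqref{eq:Css}, $\Xi_{(1,\dots,1)}$ is a sum of terms
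\[
\eta^Nq^{-1}\prod_{i=0}^{t-1}f_{s_i}(z_i)\,\theta^{(i)}(z_i),\qquad z_i^p=s_{i+1},\quad s_t=\eta s_0.
\]
The terms with all $z_i=\pm1$ add up to $\Omega$.

In any other nonzero term, extend the sequences by $s_{i+t}=\eta s_i$ and $z_{i+t}=\eta z_i$. The product may then be taken over any $t$ consecutive indices $j,\dots,j+t-1$. Choose them so that the last $z_i$ is not $\pm1$. By~\eqref{eq:rho}, the last factor contains $\Delta_{s_{j+t}}^{(j+t)}$, which we replace by a constant multiple of $\Delta_{s_j}^{(j)}$. Repeated use of~\eqref{eq:Mz} turns the term into a constant times $\prod_iM_{s_i}(z_i)^{(i)}$. This is negligible.

\emph{Step 3: the other profiles.} Suppose $u_j\ge2$. In the basis $f_0,\dots,f_{N-1}$ we have $C^{(t)}_{ww'}=\eta^{w+w'}C_{ww'}$ on $\Gamma$. So the products in $\Xi_{\vec u}$ may be started at $j$. In the second basis the $\Delta$'s then cancel, leaving
\begin{equation}\label{eq:Xi}
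\Xi_{\vec u}=\eta^{N-u_j}\sum_{\vec\mu}\ \prod_{i=j}^{j+t-1}M^{(i)}_{\mu_i\mu_{i+1}}.
\end{equation}
Here $\mu_i=u_i$ if $u_i\ge2$, and $\mu_i$ runs over both signs if $u_i=1$.

By Lemma~\ref{lem:M}, the constituents of~\eqref{eq:Xi} have digits of spin type where $u_i=1$ and of tensor type elsewhere. They will have profile $\vec u$ once we show that each constituent $L_0$ of $M_{sv}$ occurs in $D(pv-2)\otimes S$.

That assertion does not involve $t$ or $\varepsilon$, so we may prove it with $t=3$ and $\varepsilon=1$, working on $H^F$. Let $n_\pm$ be the coefficient of $\ch L_0$ in $M_{\pm,v}$. Consider the simple modules with digits
\[
\bigl(L_0,\,D(2p-v),\,Z_0\bigr)\qquad\text{and}\qquad\bigl(L_0,\,D(2p-v),\,Z_{p-2}\bigr).
\]
By Step 2 and~\eqref{eq:Xi}, only $\vec\mu=(\pm,v,2)$ contributes to their multiplicities in~\eqref{eq:trace}. These multiplicities are therefore $-2(n_++n_-)$ and $2(n_+-n_-)$, and one of them is nonzero.

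So one of the two modules occurs in $\overline E$. By the proof of part (1), it occurs in $D(\vec m(\vec u'))$, where $\vec u'$ is its profile. Its middle digit is then $D(pu'_2-u'_1)$. Since $2\le u_1',v\le p+1$, this forces $u'_1=v$. By the definition of a profile, $L_0$ occurs in $D(pv-2)\otimes S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\Lambda\le\Gamma$ have order prime to $p$. The idempotent $|\Lambda|^{-1}\sum_{h\in\Lambda}h$ is a sum of orthogonal primitive idempotents, of which $\dim L^\Lambda$ belong to the simple module $L$. Apply Lemma~\ref{lem:glue} to $Y^\Lambda$. By Theorem~\ref{thm:C}, for $g\geq1$ the number of $j$ with $g_j=g$ is the average over $\Lambda$ of the character in part (2).

For a quadric take $\Lambda=1$. This gives the stated formula.

For a Hermitian variety we use the reduction in Section~\ref{sec:eigen}. Let $\Lambda$ be the inverse image in $H$ of the group of isometries $c^{-1}\lambda$ of $k\otimes W$, where $\lambda\in\mathbb{F}_{q^2}^\times$ acts on $W$ and $c\in k$ satisfies $c^2=\lambda^{q+1}$. Such an isometry has eigenvalues $y$ and $y^{-1}$, each $N$ times, and $\eta=y^{q+1}$. The parameter $y$ runs over the $2(q+1)$-th roots of unity. The average of $y^{(q+1)(N-u_0)}c_{\vec u}(y)$ over these is $d(\vec u)$.
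\end{proof}

The theorems also give the $p$-part of the critical group, which is the torsion subgroup of the cokernel of the Laplacian $q^Np^\kappa I-A$.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:B}, the Sylow $p$-subgroup of the critical group of the non-collinearity graph of the quadric or Hermitian variety is
\[
\bigoplus_{i=1}^{2\kappa+t}(\mathbb{Z}/p^i\mathbb{Z})^{e_i},
\]
with the $e_i$ given by Theorems~\ref{thm:A} and~\ref{thm:B}.
\end{corollary}
\begin{proof}
The Laplacian kills $\mathbf 1$ and is congruent to $-A$ modulo $p^{\kappa+Nt}$. On $Y$ every elementary divisor of $A$ has exponent at most $2\kappa+t<\kappa+Nt$. So the two maps have the same elementary divisors there.
\end{proof}

\end{document}
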